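\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{dist}}
\newcommand{\dist}{\mathrm{dist}_Y|_X}
\newcommand{\Poly}{\mathscr{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\title[Sharp bounds for critical points of distance functions]{Sharp Bounds for the Number of Critical Points of Distance Functions from Algebraic Hypersurfaces}
\author{Claude}
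\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X,Y\subset\R^n$ be generic algebraic hypersurfaces of degrees $d_1,d_2$, and consider the distance from $Y$ as a function on $X$. Guidolin, Lerario, Ren and Scolamiero bounded by $O(d_1^nd_2^{n(k+1)})$ the number of its critical points with $k+1$ nearest points in $Y$. We lower the bound to $O(d_1^{n-k}d_2^{n(k+1)})$, and we prove that this is the exact order of the maximum, for every $1\le k\le n-1$, as soon as $d_1\ge d_2^{n(k+1)/k}$. We also treat $X$ of any codimension. For fixed $d_1$ we find the exponent of $d_2$ exactly when $2k+1\le n$, and up to a factor $1+O(n^{-1/2})$ in general. In particular, for $2k+1\le n$ the largest number of geometric $(k+1)$-bottlenecks of a generic hypersurface of degree $d$ has order $d^{n(k+1)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting critical points of distance functions}
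Let $Y\subseteq\R^n$ be closed and let $X\subseteq\R^n$ be a smooth manifold. The restriction $\dist$ of the distance from $Y$ is Lipschitz, so it has critical points in the sense of Clarke. A point $x\in X\setminus Y$ is critical exactly when some convex combination of the vectors $x-y$, with $y$ a nearest point of $Y$ to $x$, is normal to $X$ \cite[Section 2.1]{GLRS}. It is called \emph{$k$-critical} if it also has exactly $k+1$ nearest points, and $C_{k,*}(\dist)$ is the set of these points. For $X=\R^n$ the critical points are the geometric bottlenecks of $Y$, which determine its weak feature size \cite{DEEGH}.

Guidolin, Lerario, Ren and Scolamiero developed a Morse theory for $\dist$. Their main theorem \cite[Theorem 1.4.3]{GLRS} concerns generic hypersurfaces $X,Y$ of degrees $d_1,d_2$. It states that the critical points outside $Y$ are nondegenerate if $d_1,d_2\ge4$, and that for $d_1,d_2\ge3$ and $1\le k\le n$
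\begin{equation}\label{eq:old}
\#C_{k,*}(\dist)\le c(k,n)\,d_1^{\,n}\,d_2^{\,n(k+1)}.
\end{equation}
The proof counts solutions of a polynomial system. This forgets that the solutions must be real, that the weights must be nonnegative and, above all, that the points of $Y$ must be \emph{nearest} points. In this paper we improve \eqref{eq:old} and construct examples which meet all these conditions and attain the improved bound.

Throughout, $n\ge2$ and $1\le m\le n$. We write $\Poly_d$ for the real polynomials of degree at most $d$ on $\R^n$, and consider the real zero sets
\[
X=Z(p),\quad p=(p_1,\dots,p_{n-m})\in\Poly_{d_1}^{\,n-m},\qquad Y=Z(q),\quad q\in\Poly_{d_2}.
\]
The setting of \eqref{eq:old} is $m=n-1$. For $m=n$ we have $X=\R^n$, we put $d_1=1$, and hypotheses on $d_1$ are to be ignored. ``Generic'' means outside a nowhere dense semialgebraic set. The constants implied by $\lesssim$, $\gtrsim$, $\asymp$, and the threshold $d_0$ below, depend only on $n$.

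\begin{definition}[Maximal number of critical points]
For $0\le k\le m$, let $N_k=N_k(n,m;d_1,d_2)$ be the largest number of nondegenerate $k$-critical points (Definition \ref{def:nondeg}) of a pair $(p,q)$.
\end{definition}

\subsection{The optimal bound}
The upper bounds need no assumption on the degrees.

\begin{theorem}[Section \ref{sec:upper}]\label{thm:upper}
For all $d_1,d_2\ge1$ and $0\le k\le m$,
\begin{equation}\label{eq:new}
N_k\lesssim d_1^{\,n-k}\,d_2^{\,n(k+1)}.
\end{equation}
For the top index we also have
\begin{equation}\label{eq:top}
N_m\lesssim d_1^{\,n-m+1}\,d_2^{\,nm}.
\end{equation}
If $d_2\ge3$ and $(p,q)$ is generic, all critical points outside $Y$ are nondegenerate. In this case $C_{k,*}(\dist)$ is empty for $k>m$, and $\#C_{k,*}(\dist)\le N_k$ for $k\le m$, with equality on a nonempty open set of pairs.
\end{theorem}

Thus \eqref{eq:old} can be divided by $d_1^k$. Our main result is that the resulting bound is attained, in every dimension and for every $k\ge 1$.

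\begin{theorem}[Section \ref{sec:largeX}]\label{thm:sharp}
Let $1\le k\le m\le n-1$ and $d_1,d_2\ge d_0$. Then $N_k\gtrsim\min\{d_1^{\,n},\,d_1^{\,n-k}d_2^{\,n(k+1)}\}$. In particular,
\[
N_k\asymp d_1^{\,n-k}\,d_2^{\,n(k+1)}\qquad\text{whenever}\quad d_1\ge d_2^{\,n(k+1)/k}.
\]
\end{theorem}

A condition relating the degrees cannot be omitted here. By \eqref{eq:top}, the order \eqref{eq:new} is not attained for $k=m$ unless $d_1\gtrsim d_2^n$.

\subsection{Large degree of $Y$ and bottlenecks}
Put $\kappa=\min\{k+1,m\}$. Theorem \ref{thm:upper} gives $N_k\lesssim d_1^{\,n-\kappa+1}d_2^{\,n\kappa}$ for all $k\le m$. A second construction shows how accurate this is when there is no relation between the degrees.

\begin{theorem}[Section \ref{sec:largeY}]\label{thm:fixed}
Let $0\le k\le m\le n$ with $(k,m)\ne(0,n)$, and let $d_1,d_2\ge d_0$.
\begin{enumerate}
\item If $2\kappa\le n+1$, then $N_k\gtrsim d_1^{\,n-\kappa}d_2^{\,n\kappa}$. So for fixed $d_1$ the order of $N_k$ is exactly $d_2^{\,n\kappa}$.
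\item In all cases, $N_k\gtrsim d_1^{\,n-\kappa}d_2^{\,(1-1/\sqrt n)^2n\kappa}$.
\end{enumerate}
\end{theorem}

Part (1) covers every $k$ when $2m\le n+1$, for instance for pairs of plane curves and for pairs of surfaces in $\R^3$. For $X=\R^n$ we obtain the following.

\begin{corollary}\label{cor:bottle}
Let $k\ge1$, $n\ge2k+1$ and $d\ge d_0$. The largest number of geometric $(k+1)$-bottlenecks, that is, of $k$-critical points of $\dd_Y$, of a generic hypersurface $Y\subset\R^n$ of degree $d$ has order $d^{\,n(k+1)}$. For every $n\ge 2$, the largest total number of critical points outside $Y$ is $\gtrsim d^{\,(n-\sqrt n)^2}$ and $\lesssim d^{\,n^2}$.
\end{corollary}

A hypersurface of degree $d$ has $O(d^n)$ components. By the Upper Bound Theorem \cite{McMullen}, the distance from $O(d^n)$ points has only $O(d^{\,n\lceil n/2\rceil})$ critical points. For large $n$, hypersurfaces therefore reach almost twice this exponent.

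\subsection{What remains open}
We do not determine the order of $N_k$ for all pairs of degrees. Outside the range of Theorem \ref{thm:sharp}, our bounds may differ by a factor $d_1$ when $2\kappa\le n+1$. When $2\kappa>n+1$ they also differ in the exponent of $d_2$. The smallest such case is that of bottlenecks of plane curves, where Proposition \ref{prop:grid} and \eqref{eq:new} give only $d^2\lesssim N_1\lesssim d^4$.

\subsection{Related works}
Bounds of order $d^{2n}$ for ordinary bottlenecks come from counting complex solutions \cite{DEW,Eklund}. Finiteness of bottlenecks of all orders for generic non-quadratic complete intersections is proved in \cite{DEEGH}. Genericity results for smooth submanifolds are in \cite{Yomdin,ACSD}. Our genericity argument is auxiliary. Like those of \cite{DEEGH,GLRS}, it varies the jets of $q$ at the nearest points. Our critical equations are essentially those of \cite{GLRS}, and the gain in \eqref{eq:new} comes from the way the multipliers enter them.

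The closest lower bounds that we know concern finite sets and flats. Edelsbrunner and Pach \cite{EP} place points on circular arcs to obtain \v{C}ech complexes with Betti numbers of maximal order. The configuration behind Theorem \ref{thm:fixed}(1) is modelled on theirs. The use of crossing families of flats to produce large Voronoi diagrams, which enters part (2), follows Aronov \cite{Aronov}. Encoding a grid by a sum of squares is classical.

\subsection{Tools for lower bounds}
The proof of Theorem \ref{thm:sharp} does not require a Voronoi diagram with many faces. It uses a \emph{single} face of codimension $k$. By Bertini's theorem, a polynomial vanishing on a suitable limit of this face must also vanish on the branches defined by points of $Y$ that are not nearest. Hence the face carries about $d_1^{\,n-k}d_2^{\,n(k+1)}$ independent interpolation nodes, and $X$ can be chosen to have a critical point at each of them. In Theorem \ref{thm:fixed}, by contrast, we build many faces, arranged periodically.

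\section{Nondegenerate critical points}

\subsection{Minima of smooth functions}
Let $x\in X$ be a point where $Dp$ has full rank, and let $f_0,\dots,f_k$ be smooth functions near $x$ that agree at $x$. We call $x$ a \emph{nondegenerate critical point of $(f_0,\dots,f_k)$ on $X$} if:
\begin{enumerate}
\item[(i)] the forms $D_xf_j|_{T_xX}$ are affinely independent, and $\sum\lambda_jD_xf_j|_{T_xX}=0$ for some $\lambda_j>0$ with sum $1$;
\item[(ii)] the Hessian of $\sum\lambda_jf_j|_X$ is nondegenerate on $V(x)=T_xX\cap\bigcap_j\ker D_xf_j$.
\end{enumerate}
This is equivalent to the notion of \cite{APS} and \cite[Definition 1.3.1]{GLRS} for $\min_jf_j$. It forces $k\le m$ and $\dim V(x)=m-k$. The number $\iota$ of negative eigenvalues in (ii) is the \emph{quadratic index}.

Writing $\lambda_0=1-\lambda_1-\dots-\lambda_k$, consider the square system in $(x,\lambda_1,\dots,\lambda_k,\mu)$
\begin{equation}\label{eq:lagrange}
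\sum_j\lambda_j\nabla f_j(x)=\sum_a\mu_a\nabla p_a(x),\qquad f_j(x)=f_0(x)\ \ (1\le j\le k),\qquad p(x)=0 .
\end{equation}

\begin{lemma}\label{lem:bordered}
A solution of \eqref{eq:lagrange} with all $\lambda_j>0$ is nonsingular if and only if $x$ is nondegenerate. In particular, nondegenerate critical points persist under $\mathcal C^2$-small perturbations of the $f_j$ and of $p$.
\end{lemma}

\begin{proof}
Up to signs, the Jacobian is $\left(\begin{smallmatrix}H&E^\top\\E&0\end{smallmatrix}\right)$. Here $H$ is the Hessian of $\sum\lambda_jf_j-\sum\mu_ap_a$, and $E$ has rows $\nabla f_j-\nabla f_0$ and $\nabla p_a$. Such a matrix is invertible exactly when the rows of $E$ are independent and $H$ is nondegenerate on $\ker E$. Since $\ker E=V(x)$, these are conditions (i) and (ii). Persistence follows from the implicit function theorem.
\end{proof}

We repeatedly use another consequence of the implicit function theorem. Let $\Phi(x,y)$ be smooth and $K$ compact. Suppose that $\Phi(x_0,\cdot)$ attains its minimum on $K$ exactly at $y_0,\dots,y_k$, that $K$ is a manifold near these points, and that these minima are nondegenerate. Then, near $x_0$, the function $\min_K\Phi(x,\cdot)$ is the minimum of $k+1$ smooth functions, namely the local minimum values near the $y_j$. They depend smoothly on any further parameters.

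\subsection{Distance functions}

\begin{definition}[Nondegenerate $k$-critical points]\label{def:nondeg}
A point $x\notin Y$ is \emph{$k$-simple} if it has exactly $k+1$ nearest points $y_0,\dots,y_k$ in $Y$, we have $\nabla q(y_j)\ne0$, and each $y_j$ is a nondegenerate minimum of $\|x-\cdot\|^2$ on $Y$. Then $\dd_Y^2=\min_jf_j$ near $x$, with $f_j$ smooth and $\nabla f_j(x)=2(x-y_j)$.

A \emph{nondegenerate $k$-critical point} of $(p,q)$ is a $k$-simple point $x\in X$, with $Dp(x)$ of full rank, which is a nondegenerate critical point of $(f_0,\dots,f_k)$ on $X$.
\end{definition}

Replacing $f_j$ by $\sqrt{f_j}$ does not affect (i) or (ii). By Lemma \ref{lem:bordered}, any finite set of nondegenerate $k$-critical points survives small perturbations of $(p,q)$, also within spaces of polynomials of higher degree. For this reason $X$ and $Y$ may be singular elsewhere in our examples.

\section{Upper bounds in the algebraic setting}\label{sec:upper}

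\subsection{The critical equations}
With $\lambda_0$ as before, consider the following square system in $x$, $y_0,\dots,y_k$, $t_0,\dots,t_k$, $\lambda_1,\dots,\lambda_k$ and $\mu_1,\dots,\mu_{n-m}$:
\begin{align}
&p(x)=0,\label{S1}\\
&\|x-y_j\|^2=\|x-y_0\|^2&&(1\le j\le k),\label{S2}\\
&\textstyle2\sum_j\lambda_j(x-y_j)=\sum_a\mu_a\nabla p_a(x),\label{S3}\\
&q(y_j)=0,\quad x-y_j=t_j\nabla q(y_j)&&(0\le j\le k).\label{S4}
\end{align}
At a solution with $x\ne y_j$, the Hessian of $\|x-\cdot\|^2$ on $Y$ at $y_j$ is
\begin{equation}\label{eq:hess}
2\big(\Id+t_j\Hess q(y_j)\big)\big|_{(x-y_j)^\perp}.
\end{equation}
If these forms are nondegenerate, the Jacobian of \eqref{S4} in $(y_j,t_j)$ is invertible, and eliminating these variables leaves \eqref{eq:lagrange}. So, for a $k$-simple point with its nearest points and positive weights, nondegeneracy is equivalent to nonsingularity of the solution of \eqref{S1}--\eqref{S4}.

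\begin{proof}[Proof of \eqref{eq:new}]
It suffices to count isolated complex solutions. We use the multihomogeneous B\'ezout theorem \cite{MS}. Split the variables of a square system into groups of sizes $n_l$, and let equation $i$ have degree $\delta_{il}$ in group $l$. Then the number of isolated solutions is at most $\sum_\pi\prod_i\delta_{i\pi(i)}$, where $\pi$ runs over the assignments of equations to groups in which group $l$ receives $n_l$ equations.

Take as groups $x$, each $y_j$, each $t_j$, and $(\lambda,\mu)$. The degrees of \eqref{S1} and \eqref{S3} in $x$ are at most $d_1$, the degrees of \eqref{S4} in $y_j$ are at most $d_2$, and all other degrees are at most $2$. The groups $y_j$ receive $n(k+1)$ equations, so each term has at most $n(k+1)$ factors $d_2$.

The $k+n-m$ variables $(\lambda,\mu)$ occur only in the $n$ equations \eqref{S3}. In a nonzero term, at most $m-k$ of these equations are therefore assigned to $x$. Together with the $n-m$ equations \eqref{S1}, this gives at most $n-k$ factors $d_1$. The number of terms is bounded in terms of $n$.
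\end{proof}

\subsection{Genericity of nondegeneracy}

\begin{proposition}\label{prop:generic}
Suppose that $Dp$ has full rank on $X$ and $d_2\ge3$. For generic $q\in\Poly_{d_2}$, every critical point of $\dist$ outside $Y$ is a nondegenerate $k$-critical point for some $k\le m$.
\end{proposition}

\begin{proof}
Let $\Sigma_k$ consist of the pairs formed by $q$ and a real solution of \eqref{S1}--\eqref{S4} such that $x\ne y_0$, all $\lambda_j>0$, and the projections of the $x-y_j$ to $T_xX$ are affinely independent. Then $t_j\ne0$, and the $y_j$ are affinely independent points of a sphere centered at $x$. Complete them to a simplex $y_0,\dots,y_n$ inscribed in this sphere, and let $\ell_0,\dots,\ell_n$ be its barycentric coordinates.

We claim that the equations, with $q$ among the variables, have surjective differential. The cubics $\ell_j^2\cdot(\text{affine function})$ realize arbitrary $1$-jets at $y_0,\dots,y_k$. So varying $q$ controls \eqref{S4} and changes nothing else. Varying $x$ controls \eqref{S1}, and moving $y_1,\dots,y_k$ radially controls \eqref{S2}. Finally vary $\lambda$ and $\mu$, and move $y_0$ orthogonally to $x-y_0$. To first order this preserves \eqref{S1} and \eqref{S2}, and it changes \eqref{S3} by an arbitrary vector of
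\[
\operatorname{span}\{y_j-y_0\mid j\le k\}+(T_xX)^\perp+(x-y_0)^\perp .
\]
By \eqref{S3} the sum of the first two spaces contains $x-y_0$, so the whole sum is $\R^n$. This proves the claim.

Thus $\Sigma_k$ is a semialgebraic manifold of dimension $\dim\Poly_{d_2}$. By Sard's theorem, all solutions in $\Sigma_k$ over a generic $q$ are nonsingular.

Let $E_k\subseteq\Sigma_k$ be the set where the $y_j$ are nearest points to $x$. We show that $x$ is $k$-simple at every interior point of $E_k$. For distinct $a,b,c$, the cubic $\dot q=\ell_a\ell_b\ell_c$ vanishes with its gradient at all vertices. So replacing $q$ by $q+s\dot q$ and keeping the solution gives a line in $\Sigma_k$.

Suppose that there is a further nearest point $y'$. We may choose the auxiliary vertices different from $y'$. A line meets a sphere at most twice, so $y'$ has at least three nonzero barycentric coordinates, and we can arrange $\dot q(y')\ne0$. For small $s$ of a suitable sign, $q+s\dot q$ has opposite signs at $x$ and $y'$. It then has a zero strictly closer to $x$, so the line leaves $E_k$.

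Suppose instead that \eqref{eq:hess} has a null vector $v\ne 0$, say for $j=0$. Being tangent to the sphere, $v$ is parallel to no edge at $y_0$. Hence $D\ell_a(v)D\ell_b(v)\ne0$ for some distinct $a,b\ge1$. For $\dot q=\ell_0\ell_a\ell_b$ we have $\Hess\dot q(y_0)(v,v)\ne0$. So \eqref{eq:hess} becomes negative on $v$ for one sign of $s$, and again the line leaves $E_k$.

The part of $E_k$ where $x$ is not $k$-simple is therefore semialgebraic with empty interior. It has dimension less than $\dim\Poly_{d_2}$, so its projection misses the generic $q$.

Now let $q$ be generic and let $x\in X\setminus Y$ be critical. Choose a minimal set of nearest points $y_0,\dots,y_k$ such that $0$ is in the convex hull of the projections of the $x-y_j$ to $T_xX$. By Carath\'eodory's theorem this gives a point of $E_k$, with $k\le m$. So $x$ is $k$-simple and the solution is nonsingular.
\end{proof}

For generic $p$, the differential $Dp$ has full rank on $X$. The last part of Theorem \ref{thm:upper} now follows from Proposition \ref{prop:generic} and persistence.

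\subsection{The top index}

\begin{proof}[Proof of \eqref{eq:top}]
If $d_1\ge d_2^n$, the bound follows from \eqref{eq:new}. So let $d_1\le d_2^n$, and take a pair with $N_m>0$ nondegenerate $m$-critical points. Perturb $p$ so that $Dp$ has full rank on $X$. Let $D$ be the even number in $\{d_2+2,d_2+3\}$, and replace $q$ by a generic element of $\Poly_D$ near $q+\eps\|y\|^D$, with $\eps$ small. The given critical points persist and $Y$ becomes compact. Hence $\dist$ is proper. By Proposition \ref{prop:generic} and \eqref{eq:new}, its critical points outside $Y$ are nondegenerate and finite in number.

We apply the Morse theory of \cite{APS} and \cite[Sections 2.3--2.6]{GLRS}. Small sublevel sets retract to $X\cap Y$, the homotopy type is constant between critical values, and a point with indices $(k,\iota)$ contributes one dimension, in degree $k+\iota$, to the relative cohomology across its level. If $c_i$ counts the points with $k+\iota=i$, then
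\[
\sum_ic_it^i=\sum_ib_i(X,X\cap Y)\,t^i+(1+t)Q(t)
\]
for a polynomial $Q$ with nonnegative coefficients. Since $c_i=0$ for $i>m$, we get $c_m\le c_{m-1}+b_m(X,X\cap Y)$.

A real algebraic set in $\R^n$ defined in degree $d$ has total Betti number at most $d(2d-1)^{n-1}$ \cite{Milnor}, so $b_m(X,X\cap Y)\lesssim d_1^nd_2^n$. The points counted by $c_{m-1}$ have $k<m$. Therefore
\[
N_m\le c_m\lesssim\sum_{k=0}^{m-1}d_1^{\,n-k}d_2^{\,n(k+1)}\lesssim d_1^{\,n-m+1}d_2^{\,nm}.\qedhere
\]
\end{proof}

\section{Examples with $X$ of large degree}\label{sec:largeX}

In this section $1\le k\le m\le n-1$. Fix an integer $g\ge2$ and put
\[
T(t)=t(t-1)\cdots(t-g+1),\qquad J=g^n,\qquad R=\lfloor J^{1/k}\rfloor\ge2,\qquad B=\lfloor JR/4\rfloor .
\]
Note that $B^k\asymp g^{n(k+1)}$.

\subsection{Prescribing critical points}
We say that points $x_1,\dots,x_M$ are \emph{independent in degree $e$} if the evaluation map $\Poly_e\to\R^M$ is onto. This is an open condition, invariant under linear changes of coordinates.

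\begin{lemma}\label{lem:jets}
At points that are independent in degree $e$, arbitrary $2$-jets are realized by a polynomial of degree at most $3e+2$.
\end{lemma}

\begin{proof}
Choose $L_a\in\Poly_e$ with $L_a(x_b)=\delta_{ab}$. The cube $L_a^3$ equals $1$ at $x_a$ and has zero $2$-jet at the other points. So $\sum_aL_a^3Q_a$ has the required jets for suitable $Q_a\in\Poly_2$.
\end{proof}

\begin{lemma}\label{lem:prescribe}
Let $x_1,\dots,x_M$ be $k$-simple points for $q$, independent in degree $e$. Suppose that at each of them the $k+1$ vectors $x_a-y_j$ are linearly independent. Then they are all nondegenerate $k$-critical points of $(p,q)$ for some $p\in\Poly_{3e+2}^{\,n-m}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:jets} it suffices to choose the $2$-jet of $p$ at one such point $x$. Let $\bar f=\frac1{k+1}\sum f_j$ and $\gamma=\nabla\bar f(x)\ne0$. Since $k\le m<n$, there is a subspace $\mathcal N$ of dimension $n-m$ which meets $\operatorname{span}\{\nabla f_j(x)\}$ exactly in $\R\gamma$. We require that $p(x)=0$, that the gradients $\nabla p_a(x)$ form a basis of $\mathcal N$, and that
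\[
\nabla p_1(x)=\gamma,\qquad\Hess p_1(x)=\Hess\bar f(x)-\Id .
\]
If $\sum c_j=0$ and $\sum c_j\nabla f_j(x)\in\mathcal N$, then the $c_j$ are equal, hence zero. This gives (i). On $X$ we have $\bar f=\bar f-p_1$, and this function has zero gradient and Hessian $\Id$ at $x$. This gives (ii).
\end{proof}

It remains to find a hypersurface with many independent $k$-simple points.

\subsection{A projected grid}

\begin{lemma}\label{lem:lattice}
Let $P=\{(i_0+Ri_1,\;i_0+R^2i_2,\;\dots,\;i_0+R^ki_k)\mid i_0,\dots,i_k\in\{0,\dots,J-1\}\}\subset\R^k$. For $1\le B'\le B$ there are $(B')^k$ polynomials $Q_\alpha$ of degree at most $kB'$ which are linearly independent as functions on $P$.
\end{lemma}

\begin{proof}
For $c_0,\dots,c_{k-1}\in\{0,\dots,B-1\}$, define $w\in\R^k$ by $w_j=R^k+\sum_{l<j}c_lR^l$. Let $i_0<R^k\le J$ be the remainder of $w_k$ modulo $R^k$. Since $w_j\equiv w_k\equiv i_0 \pmod{R^j}$, the number $i_j=(w_j-i_0)/R^j$ is an integer, and
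\[
0\le i_j<R^{k-1}+2B/R\le J/2+J/2 .
\]
So $w\in P$. The map $c\mapsto w$ is an invertible affine map. We take for $Q_\alpha$ the monomials $c^\alpha$ with all $\alpha_l<B'$, which are independent on $\{0,\dots,B-1\}^k$.
\end{proof}

\subsection{Differences of support functions}
Fix an integer $e\ge1$ and let $B'=\min\{e,B\}$. Let
\[
q_0(z)=T(z_1)^2+\dots+T(z_n)^2-\eta,\qquad K=Z(q_0).
\]
For small $\eta>0$, the compact hypersurface $K$ consists of $J$ small ovals, one around each point of the grid $\{0,\dots,g-1\}^n$. The complex hypersurface $K_\CC$ is smooth, because a polynomial has finitely many critical values. It is also smooth at infinity, because the leading form is $\sum z_i^{2g}$. Hence $K_\CC$ is irreducible.

For a tuple $\xi=(\xi_0,\dots,\xi_k)$ of vectors in $\R^n$, let
\[
P(\xi)=\Big\{\big(\ip{\xi_j}{z^j}-\ip{\xi_0}{z^0}\big)_{j=1}^k\;\Big|\;z^j\in K\text{ and }\xi_j\perp T_{z^j}K\text{ for }0\le j\le k\Big\}.
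\]
The scalar product with $v=(1,g,\dots,g^{n-1})$ maps the grid onto $\{0,\dots,J-1\}$. Also, every vector is normal to every oval at some point. So if $\eta$ is small and $\xi$ is close to $(-v,Rv,\dots,R^kv)$, the set $P(\xi)$ has a point close to each point of $P$. We may therefore fix $\eta$ and a nonempty open set $\mathcal W\subset\R^{n(k+1)}$ such that
\begin{equation}\label{eq:W}
\text{the $Q_\alpha$ are linearly independent on $P(\xi)$ for all $\xi\in\mathcal W$.}
\end{equation}
Only one point of $P(\xi)$ comes from the global maxima of the functions $\ip{\xi_j}{\cdot}$ on $K$. The next statement shows that this point is enough, provided that $\xi$ moves.

\begin{proposition}\label{prop:support}
There are affine maps $\xi_0,\dots,\xi_k\colon\R^{n-k}\to\R^n$ and a ball $U$ around $0\in\R^{n-k}$ with the following properties.
\begin{enumerate}
\item For each $j$, the vectors $\xi_j(0),\partial_1\xi_j,\dots,\partial_{n-k}\xi_j$ are linearly independent.
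\item For $u\in U$, the maximum $h_j(u)$ of $\ip{\xi_j(u)}{\cdot}$ on $K$ is attained at a single point, and it is nondegenerate.
\item Let $H=(h_1-h_0,\dots,h_k-h_0)$. The functions $u^\beta Q_\alpha(H(u))$, for all $\alpha$ and all multi-indices $\beta$, are linearly independent on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the morphism
\[
G\colon(K_\CC\times\CC)^{k+1}\to\CC^{n(k+1)},\qquad(z^j,\tau_j)_j\mapsto\big(\tau_j\nabla q_0(z^j)\big)_j .
\]
Its source is irreducible of dimension $n(k+1)$. It is dominant, since its image contains all real points. Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou} says that, for a morphism from an irreducible complex variety to affine space with image of dimension at least two, the preimage of a general hyperplane is irreducible of codimension one. We apply it repeatedly. As $n-k\ge1$, for a general affine embedding $\xi\colon\CC^{n-k}\to\CC^{n(k+1)}$ the variety
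\[
\Gamma=G^{-1}\big(\xi(\CC^{n-k})\big)
\]
is irreducible of dimension $n-k$. In particular this holds for almost every real $\xi$.

Property (1) also holds for almost every $\xi$, since $n-k+1\le n$. Almost every linear function has a unique maximum point on $K$, because the support function is differentiable almost everywhere. This maximum is almost always nondegenerate, by Sard's theorem. We choose $\xi$ with all these properties and with $\xi(0)\in\mathcal W$. Then (2) holds and $\xi(U)\subset\mathcal W$ for a small ball $U$.

For (3), suppose that $\sum_\alpha c_\alpha(u)Q_\alpha(H(u))=0$ on $U$, with polynomials $c_\alpha$. The coordinates $u=\xi^{-1}\circ G$ are regular functions on $\Gamma$, and so is
\[
F=\sum_\alpha c_\alpha(u)\,Q_\alpha\Big(\big(\ip{\xi_j(u)}{z^j}-\ip{\xi_0(u)}{z^0}\big)_j\Big).
\]
By assumption $F$ vanishes at a point of $\Gamma$ over every $u\in U$, namely the one given by the maximum points. Its zero set thus has dimension $n-k$. By irreducibility $F$ vanishes on all of $\Gamma$. So for each $u\in U$, the polynomial $\sum c_\alpha(u)Q_\alpha$ vanishes on the whole set $P(\xi(u))$. Now \eqref{eq:W} gives $c_\alpha=0$ on $U$.
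\end{proof}

\subsection{A Voronoi face with many independent points}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $M=e^{n-k}(B')^k$. The $M$ polynomials $u^\beta Q_\alpha(w)$ with all $\beta_i<e$ have degree at most $ne$. By Proposition \ref{prop:support}(3), their evaluation matrix at $(H(u_a),u_a)$ is invertible for suitable $u_1,\dots,u_M\in U\setminus\{0\}$. These $M$ points of $\R^k\times\R^{n-k}$ are therefore independent in degree $ne$.

Let $\nu_0,\dots,\nu_k\in\R^k$ be affinely independent unit vectors. By property (1) there are invertible matrices $A_j$ with $\xi_j(u)=A_j(-\nu_j,u)$. For small $\eps>0$ put
\[
Y=\bigcup_{j=0}^k Y_j,\qquad Y_j=(\nu_j,0)+\eps A_j^\top K .
\]
The $Y_j$ are disjoint, so $Y$ is the regular zero set of a polynomial $q$ of degree $2g(k+1)$. For $x=(\eps\omega,u)$ and $y=(\nu_j,0)+\eps A_j^\top z$ we have
\[
\frac{1+\|u\|^2-\|x-y\|^2}{2\eps}=\ip{\omega}{\nu_j}+\ip{\xi_j(u)}{z}+O(\eps),
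\]
where the remainder is $\eps$ times a polynomial in all the variables.

By property (2), for bounded $\omega$, for $u=u_a$ and for small $\eps$, the point $x$ has a unique nearest point $y_j$ in $Y_j$, and this minimum is nondegenerate. The maximum over $z\in K$ of the expression above is smooth in $(\omega,\eps)$, and equals $\ip{\omega}{\nu_j}+h_j(u)$ at $\eps=0$. Thus the equations $\dd_{Y_j}(x)=\dd_{Y_0}(x)$ reduce at $\eps=0$ to
\[
L\omega=H(u),\qquad\text{where }L\omega=\big(\ip{\omega}{\nu_0-\nu_j}\big)_{j=1}^k .
\]
The map $L$ is invertible. By the implicit function theorem there are $k$-simple points $x_a=(\eps\omega_a(\eps),u_a)$ with $L\omega_a(\eps)\to H(u_a)$ as $\eps\to0$.

The linear map $(\eps\omega,u)\mapsto(L\omega,u)$ sends $x_a$ close to $(H(u_a),u_a)$. So the $x_a$ are independent in degree $ne$ for small $\eps$. The vectors $x_a-y_j$ tend to $(-\nu_j,u_a)$, and these are linearly independent because $u_a\ne0$.

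Lemma \ref{lem:prescribe} now gives $N_k\ge M$, provided that $3ne+2\le d_1$ and $2g(k+1)\le d_2$. Taking $e\asymp d_1$ and $g\asymp d_2$, we get
\[
N_k\ge e^{n-k}\min\{e,B\}^k\gtrsim\min\{d_1^{\,n},\,d_1^{\,n-k}d_2^{\,n(k+1)}\}.\qedhere
\]
\end{proof}

\section{Examples with $Y$ of large degree}\label{sec:largeY}

\subsection{The general estimate}

\begin{proposition}\label{prop:grid}
Under the hypotheses of Theorem \ref{thm:fixed}, let $1\le b\le\min\{\kappa,n-1\}$ and $s=\lceil b/(n+1-b)\rceil$. Then
\[
N_k\gtrsim d_1^{\,n-\max\{b,k\}}\,d_2^{\,b(n+1-s)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We always have $\max\{b,k\}\le\kappa$. If $2\kappa\le n+1$, take $b=\kappa$, so that $s=1$. In general take $b=\min\{\kappa,\,n+1-\lceil\sqrt n\rceil\}$. Then $s\le\lceil\sqrt n\rceil$, so $n+1-s\ge n-\sqrt n$. Moreover $b\ge(1-1/\sqrt n)\kappa$.
\end{proof}

Corollary \ref{cor:bottle} is the case $m=n$ of Theorems \ref{thm:upper} and \ref{thm:fixed}. To prove the proposition, we first find the critical points for a piecewise quadratic model, and then realize the model as a limit of rescaled distance functions.

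\subsection{A periodic model}
Put $r=n+1-b$ if $m<n$, and $r=\min\{k+1,n+1-b\}$ if $m=n$. Then $r\ge2$. Split $\{1,\dots,b\}$ as evenly as possible into sets $S_1,\dots,S_r$, possibly empty. Their sizes satisfy $s_i\le s$. Choose $I\subseteq\{1,\dots,r\}$ of size $k+1-b$. If $m<n$, then $I$ is a proper subset. If $m=n$, we choose $I$ to contain every $i$ with $S_i=\varnothing$, which is possible because $r-b\le k+1-b$.

Use coordinates $(u,z,w)\in\R^b\times\R^{n+1-b-r}\times\R^{r-1}$; there is no $z$ when $m<n$. Let $\nu_1,\dots,\nu_r\in\R^{r-1}$ be the unit vertices of a regular simplex centered at $0$.

Choose positive weights $\lambda_j$ $(1\le j\le b)$ and $\lambda_i'$ $(i\in I)$ with total sum $1$. Put $\Lambda_i=\lambda'_i+\sum_{j\in S_i}\lambda_j$, where $\lambda_i'=0$ for $i\notin I$. If $m=n$, we arrange that $\Lambda_i=1/r$ for all $i$. If $m<n$, we arrange that $\Lambda_i\ne1/r$ for some $i\notin I$. Fix $\ell=\frac r2(\lambda_1,\dots,\lambda_b)$. For an integer $g\ge2$ define
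\begin{align*}
\psi_{j,t}&=r(u_j-t)^2-\ip{\ell}{u}+\|z\|^2-2\ip{w}{\nu_i}&&(j\in S_i,\ t\in\{0,\dots,g^{n+1-s_i}-1\}),\\
\psi_i&=r/16-\ip{\ell}{u}+\|z\|^2-2\ip{w}{\nu_i}&&(i\in I),
\end{align*}
and let $\Psi$ be the minimum of all these functions.

There are at least $g^{b(n+1-s)}$ tuples $\mathbf t=(t_1,\dots,t_b)$ with each $t_j$ in the range above. Near the point $x_{\mathbf t}=(\mathbf t+(\frac14,\dots,\frac14),0,0)$, the minimum is attained only among the $k+1$ functions $\psi_{j,t_j}$ and $\psi_i$, which we call \emph{active}. They agree at $x_{\mathbf t}$.

\begin{lemma}\label{lem:model}
If $m=n$, each $x_{\mathbf t}$ is a nondegenerate critical point of the active functions on $\R^n$. If $m<n$ and $e\ge1$, there are polynomials $p_1,\dots,p_{n-m}$ in $w$, of degree at most $3ne+2$, such that near every $x_{\mathbf t}$ the active functions have at least $e^{n-\max\{b,k\}}$ nondegenerate critical points on $Z(p)$.
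\end{lemma}

\begin{proof}
Let $D=\operatorname{span}\{\nu_i-\nu_{i'}\mid i,i'\in I\}$, of dimension $\max\{k-b,0\}$. Near $x_{\mathbf t}$, consider a nontrivial combination of the active gradients whose coefficients have sum zero. If its $u$-component vanishes, then the coefficients of the $\psi_{j,t_j}$ vanish, because $u_j\ne t_j$. Since the $\nu_i$ are affinely independent, we conclude that
\begin{equation}\label{eq:D}
\text{such a combination has nonzero $u$-component, or its $w$-component lies in $D\setminus\{0\}$.}
\end{equation}

Let $m=n$. The active gradients are affinely independent by \eqref{eq:D}. Their weighted sum vanishes at $x_{\mathbf t}$, by the choice of $\ell$ and because $\sum\Lambda_i\nu_i=0$. The weighted Hessian is positive semidefinite, with kernel the $w$-space. Every $\nu_i$ occurs in an active function, so a vector of this kernel in $V(x_{\mathbf t})$ is orthogonal to all the $\nu_i$, hence zero. This proves the first claim.

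Let $m<n$ and $\gamma=\sum\Lambda_i\nu_i$. The only linear relation among the $\nu_i$ is $\sum\nu_i=0$. So $\gamma\in D$ would force $\Lambda_i=1/r$ for all $i\notin I$. Thus $\gamma\notin D$.

For each small $w\in D^\perp\subseteq\R^{r-1}$ we adjust the point and the weights, keeping $\ell$ fixed. For $\rho$ near $r/16$, define $v_j$ near $\frac14$ and new weights $\lambda_j$ by
\[
rv_j^2-2\ip{w}{\nu_i}=\rho\quad(j\in S_i),\qquad\lambda_j=\ell_j/(2rv_j).
\]
If $I=\varnothing$, choose $\rho$ so that $\sum\lambda_j=1$. This is possible because the sum has negative derivative in $\rho$. Otherwise take $\rho=r/16-2\ip{w}{\nu_i}$, which is the same for all $i\in I$, and rescale the $\lambda_i'$ so that the total weight is $1$.

At $(\mathbf t+v,w)$ the active functions agree, and their weighted gradient is $(0,-2\gamma(w))$. Here $\gamma(w)$ is close to $\gamma$, so it is not in $D$. None of these choices depends on $\mathbf t$.

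The space $D^\perp$ has dimension $n-\max\{b,k\}\ge n-m$. Take in it a small grid near $0$ with $e$ points on each side. Its points are independent in degree $ne$. At each grid point $w$ choose a subspace $\mathcal N\subseteq\R^{r-1}$ of dimension $n-m$ with $\gamma(w)\in\mathcal N$ and $\mathcal N\cap D=0$. Lemma \ref{lem:jets} gives $p$ vanishing on the grid such that, at each grid point, the gradients form a basis of $\mathcal N$, $\nabla p_1=-2\gamma(w)$ and $\Hess p_1=-\Id$.

At every $(\mathbf t+v,w)$, condition (i) now follows from \eqref{eq:D}. The weighted sum of the active functions, minus $p_1$, has zero gradient and positive definite Hessian there. This gives (ii).
\end{proof}

\subsection{Realizing the model}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
We regard the three factors of $\R^n$ as subspaces of it.

\emph{Step 1: coordinates.} Let $u_{S_i}$ be the projection of $u$ to $\R^{S_i}$. The numbers $\|u\|^2-r\|u_{S_i}\|^2$ have sum zero. So there is a quadratic map $w_0$ with $2\ip{w_0(u)}{\nu_i}=\|u\|^2-r\|u_{S_i}\|^2$ for all $i$. For $\delta>0$ we parametrize $x\in\R^n$ by
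\[
x=\big(\delta u,\ \delta z,\ \delta^2(w+w_0(u))\big).
\]
For each $i$ we parametrize $y\in\R^n$ by $\sigma\in\R^{S_i}$ and $\theta=(\theta_0,\theta')\in\R^{n-s_i}$, where $\theta_0\in\R$ and $\theta'$ is orthogonal to $\R^{S_i}$ and to $\nu_i$:
\[
y=\nu_i+\delta\zeta+\delta^2h\nu_i,\qquad\zeta=\ell/2+r\sigma+\theta',\qquad2h=r\|\sigma\|^2-\|\zeta\|^2+\theta_0 .
\]
Both parametrizations are polynomial automorphisms whose inverses have degree at most $2$. We have
\[
\|x-y\|^2=1+\delta^2\big(\|(u,z,0)-\zeta\|^2+2h-2\ip{w+w_0(u)}{\nu_i}\big)+O(\delta^3).
\]
Substituting, $\delta^{-2}(\|x-y\|^2-1)=\Phi_i+O(\delta)$ with a polynomial remainder, where
\[
\Phi_i=r\|\sigma-u_{S_i}\|^2-\ip{\ell}{u}+\|z\|^2-2\ip{w}{\nu_i}+\theta_0-2\ip{(u,z,0)}{\theta'} .
\]
The minimum of $\Phi_i$ on the flat $\{\sigma_j=t,\ \theta=0\}$ is $\psi_{j,t}$. Its minimum on the flat $\{\theta_0=r/16,\ \theta'=0\}$ is $\psi_i$. These minima are unique and nondegenerate.

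We now make three successive perturbations, with parameters $\tau$, $\eps$ and $\delta$. Each is chosen small enough to preserve, by Lemma \ref{lem:bordered}, the finitely many critical points of $\Psi$ found in Lemma \ref{lem:model}.

\emph{Step 2: equations of low degree.} For $j\in S_i$ write $t=\sum_{a=0}^{n-s_i}c_ag^a$ with digits $0\le c_a<g$. Replace the flat $\{\sigma_j=t,\ \theta=0\}$ by
\[
\{\sigma_j=t,\ \ \theta=\tau(c_1,\dots,c_{n-s_i})\},\qquad\tau>0\text{ small}.
\]
This changes $\psi_{j,t}$ by a small affine function. The same formulas define linear coordinates $c_0,\dots,c_{n-s_i}$ on the $(\sigma_j,\theta)$-space. With $T(t)=t(t-1)\cdots(t-g+1)$, the union over $t$ of the new flats is the zero set of $\sum_aT(c_a)^2$.

Let $F_i$ be the product of these polynomials over $j\in S_i$, multiplied by $(\theta_0-r/16)^2+\|\theta'\|^2$ if $i\in I$. Then $F_i\ge0$ and $\deg F_i\le2gs_i+2$. We discard the indices $i$ for which the product is empty.

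At each of our critical points, the overall minimum of the $\Phi_i$ on the sets $Z(F_i)$ is attained at exactly $k+1$ points, which we call contact points. Each lies on only one flat, because the $u_j$ are not integers and $\tau$ is small.

\emph{Step 3: compact hypersurfaces.} Choose $R_0$ larger than the norms of all contact points, and let
\[
K_i=\big\{F_i=\eps^2(R_0^2-\|\sigma\|^2-\|\theta\|^2)\big\}.
\]
This set lies in the ball of radius $R_0$. For small $\eps$ it lies in any given neighborhood of $Z(F_i)$.

Near a contact point, $F_i/(R_0^2-\|\sigma\|^2-\|\theta\|^2)$ is a positive function times the sum of the squares of independent local equations of the flat. So there are smooth coordinates $(a,\beta)$, independent of $\eps$, in which the flat is $\{\beta=0\}$ and $K_i$ is the regular level set $\{\|\beta\|=\eps\}$. Writing $\beta=\eps\omega$ with $\|\omega\|=1$, and suppressing $(u,z,w)$, we have
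\[
\Phi_i(a,\eps\omega)=\Phi_i(a,0)+\eps\chi(a,\omega,\eps),\qquad\chi(a,\omega,0)=\ip{\partial_\beta\Phi_i(a,0)}{\omega},
\]
with $\chi$ smooth. At the contact point $\partial_a\Phi_i=0$, while $\partial\Phi_i/\partial\theta_0=1$. Hence $\partial_\beta\Phi_i\ne0$.

It follows that $\chi$ has a unique, nondegenerate minimum in $\omega$, depending smoothly on all other variables up to $\eps=0$. Minimizing next in $a$, we find a unique, nondegenerate minimum of $\Phi_i$ on $K_i$ near the contact point. As $\eps\to0$, its value converges to the minimum on the flat, in $\mathcal C^2$ as a function of $(u,z,w)$. By compactness, $\Phi_i$ is strictly larger than the overall minimum on the parts of $K_i$ away from the contact points. So all our critical points persist for $\min_i\min_{K_i}\Phi_i$.

\emph{Step 4: the distance function.} Let $Y$ be the union of the images of the $K_i$ under the parametrizations of Step 1, and let $q$ be the product of their equations. For small $\delta$ these images lie near the distinct points $\nu_i$, so they are disjoint. We have $\deg q\le4gb+4r\le8ng$. Let $X$ be the image of $Z(p)$, which has equations of degree at most $6ne+4$, or let $X=\R^n$ if $m=n$.

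In the coordinates $(u,z,w)$,
\[
\delta^{-2}(\dd_Y^2-1)=\min_i\min_{K_i}\big(\Phi_i+O(\delta)\big).
\]
For small $\delta$ our points therefore persist as nondegenerate $k$-critical points of $\dist$. There are at least $e^{n-\max\{b,k\}}g^{b(n+1-s)}$ of them, with $e=1$ if $m=n$. Taking $e\asymp d_1$ and $g\asymp d_2$ completes the proof.
\end{proof}

\end{document}
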